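# A characterization of universally Japanese rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagata characterized the universally Japanese Noetherian rings, and Lyu characterized the universally Japanese Prüfer domains. We give a characterization valid for every commutative ring. Finiteness of normalization need only be tested in transcendence degree at most one. Equivalently, it can be tested on finitely generated overrings, together with coherence. In particular, every normal universally Japanese domain is stably coherent. We also show that Nagata's criterion is false for stably coherent rings.

## 1. Introduction

A domain $B$ is *N-1* if its normalization $B^\nu$ is a finite $B$-module. It is *N-2* if its integral closure $B_L$ in every finite extension $L$ of $\operatorname{Frac}B$ is finite. A ring is *universally Japanese* if every domain finitely generated over it is N-1, or equivalently N-2.

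An *overring* of a domain $A$ is a ring between $A$ and $\operatorname{Frac}A$. For rings, "finitely generated" means as an algebra. A ring is *coherent* if its finitely generated ideals are finitely presented. It is *stably coherent* if all polynomial rings over it in finitely many variables are coherent.

### Previous results

To my knowledge, the best criteria previously available are the following.

* **Nagata** [EGA, 7.7.2]. A Noetherian ring $R$ is universally Japanese if and only if $R/\mathfrak p$ is N-2 for every prime $\mathfrak p$.
* **Lyu** [L1, Theorem 4]. A Prüfer domain is universally Japanese if and only if it is N-2.

Lyu's results are applied in [L2]. For valuation rings with algebraically closed fraction field, they are closely related to the Grauert–Remmert theorem and the reduced fibre theorem [BLR], [Te, §3.5].

Lyu also showed that Nagata's criterion fails in general [L1, Theorem 10]. The absolute integral closure $R^+$ of a locally Nagata Noetherian domain $R$ is not universally Japanese if $R\supseteq\mathbf Q$ and $\dim R\ge2$, or if $R\supseteq \mathbf Z$ and $\dim R\geq3$.

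### New results

**Theorem A.** *For any commutative ring $R$, the following are equivalent.*

* (a) *$R$ is universally Japanese.*
* (b) *For every prime $\mathfrak p$, every finitely generated extension domain of $R/\mathfrak p$ of transcendence degree at most $1$ is N-1.*
* (c) *For every prime $\mathfrak p$, the domain $R/\mathfrak p$ is N-1, and every finitely generated overring of $(R/\mathfrak p)^\nu$ is coherent and N-2.*

*If these hold, every finitely generated extension domain of $(R/\mathfrak p)^\nu$ is finitely presented over $(R/\mathfrak p)^\nu$ and stably coherent.*

For a Prüfer domain, (c) reduces by an elementary argument to the N-2 property (§6). Thus Lyu's theorem is a special case. Lyu uses coherence as a tool, and Theorem A shows that it is necessary after normalization.

The proof rests on two further theorems.

**Theorem B.** *If $A$ is a normal domain and $A[t]$ is N-2, then $A[t]$ is coherent.*

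**Theorem C.** *Let $A$ be a normal domain whose finitely generated overrings are all coherent and N-1. Then $A$ is stably coherent.*

Theorem C extends the stable coherence of Prüfer domains [Gl, Theorem 7.3.3]. We also obtain the following.

**Corollary D.**

1. *Let $D$ be a Prüfer domain, $M$ a maximal ideal, and $A\subseteq k=D/M$ a subring with fraction field $k$. Let $R=D\times_kA$ be the preimage of $A$ in $D$. Then $R$ is universally Japanese if and only if $R$ is N-2 and $A$ is universally Japanese.*
2. *An absolutely integrally closed domain is universally Japanese if and only if it is Prüfer. In particular, for any Noetherian domain $R$, the ring $R^+$ is universally Japanese if and only if $\dim R\le1$.*

By (1) and Nagata's theorem, Nagata's criterion holds for all rings $D\times_kA$ with $A$ Noetherian. This class contains all Noetherian domains and all Prüfer domains.

Finally, the overrings in (c) cannot be omitted, and their number of generators cannot be bounded.

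**Theorem E.** *For every $n\ge0$ there is a stably coherent normal local domain $A$ that is not universally Japanese, although every domain generated by $n$ elements as an $A$-algebra is N-2.*

I do not know whether the word "coherent" can be deleted from (c).

## 2. Preliminaries

A module or complex is *pseudo-coherent* if it is quasi-isomorphic to a bounded above complex of finite free modules. We use the following standard facts. See [St, Tag 064N] and [Gl, Chapter 2] for the first three, and [St, Tag 0CSD] for the fourth.

* **(P1)** Pseudo-coherence is Zariski local, is preserved by flat base change, and has the two-out-of-three property in exact triangles. The top cohomology of a pseudo-coherent complex is finitely presented.
* **(P2)** If an $R$-algebra $S$ is pseudo-coherent as an $R$-module, then every pseudo-coherent $S$-module is pseudo-coherent over $R$.
* **(P3)** Over a coherent ring, finitely presented modules are pseudo-coherent, and pseudo-coherent complexes have finitely presented cohomology. Over a coherent domain, finite torsion-free modules are finitely presented.
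* **(P4)** If $\mathcal F$ is a pseudo-coherent sheaf on $\mathbf P^1_R$, then $R\Gamma(\mathbf P^1_R,\mathcal F)$ is pseudo-coherent over $R$.

We also use two known results about a valuation ring $V$.

* **(V1)** A finite $V[t_1,\dots,t_n]$-module that is torsion-free over $V$ is $V$-flat and finitely presented [RG], [St, Tag 053E].
* **(V2)** If $\operatorname{Frac}V$ is algebraically closed, then $V$ is universally Japanese [L1, Theorem 7(i)].

The next two lemmas are known. We include short proofs, the first based on an argument of Eisenbud [Ei].

**Lemma 2.1.** *Let $R\subseteq S$ be rings with $S$ finitely presented as an $R$-module. If $S$ is coherent, so is $R$.*

*Proof.* By Chase's theorem [Ch], a ring is coherent if and only if all direct powers of it are flat modules. Let $M=R^X$ for a set $X$, and put $Q=\operatorname{Hom}_{\mathbf Z}(M,\mathbf Q/\mathbf Z)$. Since $M\otimes_RS=S^X$ is $S$-flat, the $S$-module $\operatorname{Hom}_R(S,Q)$ is injective.

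Let $Q'$ be an injective hull of $Q$ over $R$. Treating the finitely many generators of $S$ in turn, we see that every nonzero $R$-linear map $S\to Q'$ has a nonzero $R$-multiple with image in $Q$. So $\operatorname{Hom}_R(S,Q)\subseteq\operatorname{Hom}_R(S,Q')$ is an essential extension, hence an equality. Every map $R\to Q'$ extends to $S$, so $Q'=Q$. Thus $Q$ is injective and $M$ is flat. ∎

**Lemma 2.2.** *Let $C$ be a normal domain with fraction field $K$, and let $u\in K^\times$. Put $\mathfrak d=C\cap u^{-1}C$ and $\mathfrak a=\mathfrak d+u\mathfrak d$.*

1. *The kernel of $C[T]\to C[u]$ is $(T-u)\mathfrak d[T]$. Hence $C[u]/\mathfrak aC[u]\cong(C/\mathfrak a)[T]$.*
2. *A prime $\mathfrak q$ does not contain $\mathfrak a$ if and only if $u\in C_\mathfrak q$ or $u^{-1}\in C_\mathfrak q$.*
3. *If $C$ is coherent, then $\mathfrak a$ is finitely generated and $C[u]$ is a pseudo-coherent $C[T]$-module.*

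*Proof.* Suppose $(T-u)g\in C[T]$ with $g\in K[T]$. By Gauss's lemma, the coefficients of $g$ and $ug$ lie in every valuation overring of $C$, hence in $C$. This gives (1). Part (2) follows from the definition of $\mathfrak d$. If $C$ is coherent, then $\mathfrak d$ is finitely generated, so (3) follows from (1), (P1) and (P3). ∎

## 3. Proof of Theorem B

The idea is to identify the syzygies of an ideal of $A[t]$ with the inverse of a fractional ideal in a finite extension. That inverse is then recovered from the normalization of a further cyclic cover.

Assume that $A$ is normal and $P=A[t]$ is N-2. A finite domain is a field, so we may assume $A$ is infinite. Put $K=\operatorname{Frac}A$ and $E=K(t)$. Let $\Sigma$ consist of the following valuation rings of $E$:

* the *horizontal* rings $K[t]_\mathfrak m$, for $\mathfrak m$ maximal;
* the *Gauss* rings $V(t)$, for $V$ a valuation overring of $A$, with valuation $w(\sum a_it^i)=\min v(a_i)$.

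Then $P=\bigcap_{W\in\Sigma}W$. For a finite field extension $L/E$, considering minimal polynomials gives
$$P_L=\bigcap_{W\in\Sigma}W_L. \tag{3.1}$$
The same holds for a finite product of such fields. Call a valuation of $L$ *horizontal* or *Gauss* if it extends a member of $\Sigma$ of that type. By (3.1), these valuations define $P_L$.

**Lemma 3.1.** *Let $L/E$ be a finite field extension and $x,y\in L$. For every monic $p\in A[t]$ of sufficiently large degree,*
$$w(x+py)=\min(w(x),w(y))\quad\text{for all Gauss valuations }w.$$

*Proof.* We may assume $xy\ne0$. Choose $0\ne G\in K[t,Z]$ with $G(t,-x/y)=0$, and suppose $\deg p>\deg_tG$. Since $w(p)=0$, the equality can fail only if $w(x/y+p)>0$.

Suppose this happens for $w$ extending $V(t)$, and let $\kappa$ be the residue field of $V$. Scale $G$ to have coefficients in $V$ and nonzero reduction $\sum \bar g_i(t)Z^i$. Then $\sum\bar g_i\bar p^{\,i}=0$ in $\kappa[t]$. This is impossible, because the nonzero summands have distinct degrees. ∎

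**Lemma 3.2.** *Let $L/E$ be a finite field extension, $B=P_L$, and $J\ne0$ a finitely generated fractional ideal of $B$. Then $(B:J)=\{x\in L:xJ\subseteq B\}$ is a finite $P$-module.*

*Proof.* Write $w(J)$ for the least value of a generator of $J$. Repeated use of Lemma 3.1 gives $\alpha\in J$ with $w(\alpha)=w(J)$ for every Gauss $w$.

The ring $KB$ is a Dedekind domain whose maximal ideals correspond to the horizontal valuations. Choose $\alpha'\in J$ such that $\alpha,\alpha'$ generate $KJ$ over $KB$. Choose $N$ so large that Lemma 3.1 applies to $(\alpha',\alpha)$ in degree $N$, and that $\varphi=\alpha'/\alpha+t^N$ is transcendental over $K$. Put $e=[L:K(\varphi)]$ and
$$\alpha_\lambda=\alpha(\varphi+\lambda)=\alpha'+(t^N+\lambda)\alpha\in J\qquad(\lambda\in A).$$
For Gauss $w$ we have $w(\alpha_\lambda)=w(J)$.

Now let $w$ be horizontal, normalized to have value group $\mathbf Z$. Any two distinct $\alpha_\lambda$ generate $KJ$, so $w(\alpha_\lambda)>w(J)$ for at most one $\lambda$. For that $\lambda$ we have $w(\alpha)=w(J)$, and therefore
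$$w(\alpha_\lambda)-w(J)=w(\varphi+\lambda)\le e.$$

Let $\ell>e$ be a prime number that is nonzero in $K$. Let $\beta$ be the product of the $\alpha_\lambda$ over $\ell$ distinct values of $\lambda$. Then $w(\beta)-\ell w(J)$ is zero for Gauss $w$, and lies in $\{0,\dots,\ell-1\}$ for horizontal $w$. Hence
$$(B:J)=\{x\in L:x^\ell\beta\in B\}. \tag{3.2}$$

The algebra $L'=L[Z]/(Z^\ell-\beta)$ is a finite product of fields, so $B'=P_{L'}$ is finite over $P$. Let $\rho:L'\to L$ take the coefficient of $Z$ in the basis $1,Z,\dots,Z^{\ell-1}$. If $x\in(B:J)$, then $xZ\in B'$ by (3.2). Conversely, for $y=y(Z)\in B'$, the identity
$$\ell\rho(y)Z=\sum_{\zeta^\ell=1}\zeta^{-1}y(\zeta Z)$$
in $L'\otimes_L\bar L$ shows that $\ell\rho(y)Z$ is integral over $P$. Taking $\ell$-th powers and using (3.2) gives $\ell\rho(y)\in(B:J)$. Thus
$$\ell\,(B:J)\subseteq\ell\rho(B')\subseteq(B:J).$$
Applying this with two different primes $\ell$ expresses $(B:J)$ as a sum of two finite $P$-modules. ∎

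Fix a nonzero ideal $I=(a_1,\dots,a_n)\subseteq P$. For $W\in\Sigma$, let $\gamma_W$ be a generator of $IW$.

**Lemma 3.3.** *There is $F=\sum_{i=0}^dc_iz^i\in P[z]$, with $c_d\ne0$ and $(c_0,\dots,c_d)=I$, having the following property. For every $W\in\Sigma$, the subscheme $Y_W\subseteq\mathbf P^1_W$ defined by the binary form $F/\gamma_W$ of degree $d$ is normal, and is finite and flat over $W$.*

*Proof.* By Lemma 3.1, choose $h\in I$ generating $IW$ for every Gauss $W$. Choose $g\in I$ generating $IK[t]$. Let $\delta\geq1$ exceed the degrees of $g$ and all $a_i$. Put $d=n+3$ and $Q=z^d+z+t$, and fix $N>(2d-2)\delta$. For $\mu\in A^6$, set
$$F=\sum_{i=1}^na_iz^{i+1}+t^NhQ+g\bigl(\mu_1+\mu_2t+\mu_3z+\mu_4z^{d-1}+\mu_5z^d+\mu_6tz^d\bigr).$$
The coefficients lie in $I$ and include $a_1,\dots,a_n$, and $c_d\ne0$. Each $F/\gamma_W$ is primitive, so $Y_W$ is finite and flat over $W$.

*Gauss rings.* Let $W=V(t)$, let $\kappa$ be the residue field of $V$, and take $\gamma_W\in K^\times$. The reduction of $F/\gamma_W$ has the form $G+sQ$. Here $G\in\kappa[t,z]$ satisfies $\deg_tG\le\delta$, and $s\in\kappa[t]$ is nonzero of degree at least $N$.

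The discriminant of binary forms of degree $d$ is homogeneous of degree $2d-2$ in the coefficients. Hence
$$\operatorname{disc}(G+sQ)=\sum_{j=0}^{2d-2}D_js^j,\qquad \deg D_j\le(2d-2)\delta,\qquad D_{2d-2}=\operatorname{disc}Q.$$
Over $\kappa(t)$, the polynomial $Q$ is irreducible with nonzero derivative, so $\operatorname{disc}Q\ne0$. The nonzero summands have distinct degrees, so the sum is nonzero. Thus $Y_W$ is étale over $W$, hence normal, for every $\mu$.

*Horizontal rings.* Take $\gamma_W=g$. The form $F/g$ defines a curve in $\mathbf P^1_K\times\mathbf A^1_K$. At every geometric point of this surface, the six forms multiplying the $\mu_i$ span the three-dimensional space of $1$-jets. So the pairs (point, $\mu$) for which the curve is singular at the point form a variety of dimension $2+(6-3)=5$.

The curve is therefore smooth for $\mu$ in a nonempty open subset of $\mathbf A^6_K$. This subset meets $A^6$ because $A$ is infinite. For such $\mu$, every horizontal $Y_W$ is regular. ∎

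**Proof of Theorem B.** Take $F$ as in Lemma 3.3. Then $L=E[z]/(F)=E[\theta]$ is a product of fields, and $Y_W=\operatorname{Spec}W_L$. Put $B=P_L$. For a subring $S\subseteq E$, write
$$\operatorname{Syz}_S=\Bigl\{(s_i)\in S^{d+1}:\sum s_ic_i=0\Bigr\}.$$
We must show that $\operatorname{Syz}_P$ is finite.

We use the cohomology of the zero scheme of a binary form, as in [Wo]. On $\mathbf P^1_W$, with $z=Z_1/Z_0$, there is an exact sequence
$$0\to\mathcal O(-d-2)\xrightarrow{\,F\,}\gamma_W\mathcal O(-2)\to\gamma_W\mathcal O_{Y_W}(-2)\to0.$$
In the standard monomial bases, the induced map on $H^1$ is $(c_0,\dots,c_d):W^{d+1}\to\gamma_WW$. Since $H^0(\mathcal O(-2))=0$, the connecting map identifies $\gamma_WH^0(Y_W,\mathcal O(-2))$ with $\operatorname{Syz}_W$.

Trivialize $\mathcal O(1)$ on $\operatorname{Spec}L$ by $Z_0$. All these identifications are then restrictions of one $E$-linear isomorphism $\partial:L\to\operatorname{Syz}_E$. The line bundle $\mathcal O_{Y_W}(1)$ is generated by $Z_0,Z_1$, so it corresponds to the invertible fractional ideal $W_L+\theta W_L$. Therefore
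$$\partial(x)\in W^{d+1}\iff x,\ x\theta,\ x\theta^2\in IW_L. \tag{3.3}$$

By Lemma 3.2, $I^{-1}=(P:I)$ is finite. Since $P$ is normal,
$$(P:II^{-1})=(I^{-1}:I^{-1})=P. \tag{3.4}$$
Let $J=I^{-1}(B+B\theta+B\theta^2)$. We claim that $\partial^{-1}(\operatorname{Syz}_P)=(B:J)$.

If $\partial(x)\in P^{d+1}$, then (3.3) gives $xJ\subseteq W_L$ for all $W$, so $xJ\subseteq B$ by (3.1). Conversely, suppose $xJ\subseteq B$. For $b\in II^{-1}$, the elements $bx,bx\theta,bx\theta^2$ lie in $IB$. Thus $b\,\partial(x)\in P^{d+1}$ by (3.3), and (3.4) gives $\partial(x)\in P^{d+1}$. This proves the claim.

Lemma 3.2, applied to each factor of $L$, shows that $(B:J)$ is finite over $P$. ∎

**Remark.** The ring $A=\mathbf C[[x,y]]^+$ is N-2 but not coherent [Pa]. By Theorem B, $A[t]$ is not N-2.

## 4. Proof of Theorem C

Call a domain *admissible* if it satisfies the hypotheses of Theorem C. For admissible $A$ with fraction field $K$, let $\mathscr O(A)$ be the set of its normal finitely generated overrings. These are again admissible. For $C\in\mathscr O(A)$ and $u\in K^\times$, put
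$$C_+=C[u]^\nu,\qquad C_-=C[u^{-1}]^\nu .$$
Both lie in $\mathscr O(A)$. Write $\mathbf t=(t_1,\dots,t_n)$.

The following induction is modelled on the reduction to Laurent coverings in Tate's acyclicity theorem.

**Lemma 4.1.** *Let $A$ be admissible, and let $\mathcal P$ be a property of members of $\mathscr O(A)$. Assume:*

* (i) *Every valuation overring of $A$ contains a finite set $S$ such that $\mathcal P(C)$ holds whenever $S\subseteq C$.*
* (ii) *If nonzero $f_1,\dots,f_s$ generate the unit ideal of $C$ and each $\mathcal P(C[1/f_i])$ holds, then $\mathcal P(C)$ holds.*
* (iii) *For every $C$ and $u$, $\mathcal P(C_+)$ and $\mathcal P(C_-)$ together imply $\mathcal P(C)$.*

*Then $\mathcal P(A)$ holds.*

*Proof.* The Riemann–Zariski space is quasi-compact. So there are sets $S_1,\dots,S_m\subseteq K^\times$ as in (i) such that every valuation overring contains one of them. List their union as $u_1,\dots,u_r$. We show by descending induction on $i$ that $\mathcal P(C)$ holds whenever $C$ contains $u_k$ or $u_k^{-1}$ for each $k\le i$. The case $i=0$ is the lemma, and the inductive step is (iii) with $u=u_{i+1}$.

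Let $i=r$ and $\mathfrak q\in\operatorname{Spec}C$. Choose a valuation overring $V$ dominating $C_\mathfrak q$, and $j$ with $S_j\subseteq V$. If $u\in S_j$ and $u^{-1}\in C$, then $u^{-1}$ is a unit of $V$, hence of $C_\mathfrak q$. Thus $S_j\subseteq C_\mathfrak q$, so $S_j\subseteq C[1/f]$ for some $f\notin\mathfrak q$. Now apply (i) and (ii). ∎

**Lemma 4.2.** *Let $C$ be admissible with fraction field $K$, and let $u\in K^\times$. Let $M_\pm$ be pseudo-coherent $C_\pm[\mathbf t]$-submodules of a common $K[\mathbf t]$-module, with $M_+[u^{-1}]=M_-[u]=:M_0$. Then the complex*
$$\Gamma=[\,M_+\oplus M_-\to M_0\,],\qquad(x,y)\mapsto x-y,$$
*in degrees $0$ and $1$ is pseudo-coherent over $C[\mathbf t]$.*

*Proof.* By (P3), $C_+$ is pseudo-coherent over $C[u]$. By Lemma 2.2 and (P2), it is pseudo-coherent over $C[T]$, where $T$ acts as $u$. By (P1) and (P2), $M_+$ is then pseudo-coherent over $C[\mathbf t][T]$. Likewise $M_-$ is pseudo-coherent over $C[\mathbf t][T^{-1}]$. These modules glue to a pseudo-coherent sheaf on $\mathbf P^1_{C[\mathbf t]}$ with Čech complex $\Gamma$. Apply (P4). ∎

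**Proof of Theorem C.** We show by induction on $n$ that $A[t_1,\dots,t_n]$ is coherent for all admissible $A$. The case $n=0$ holds by definition, so let $n\ge1$.

If $C'$ is any finitely generated overring of $A$, then $C'^\nu$ is admissible and is a finitely presented $C'$-module. By induction and Lemma 2.1,
$$C'[t_1,\dots,t_{n-1}]\ \text{ is coherent.} \tag{4.1}$$

Let $I\subseteq A[\mathbf t]$ be a finitely generated ideal. Let $\mathcal P(C)$ say that $IC[\mathbf t]$ is pseudo-coherent over $C[\mathbf t]$. It suffices to check the conditions of Lemma 4.1. Condition (ii) follows from (P1).

*Condition (i).* Let $V$ be a valuation overring. By (V1), $IV[\mathbf t]$ is $V$-flat and has a finite presentation on a chosen finite set of generators of $I$. By [EGA, 11.2.6], this presentation descends to a $\Lambda$-flat $\Lambda[\mathbf t]$-module $N$, for some subring $\Lambda\subseteq V$ finitely generated over $\mathbf Z$.

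Suppose $C\supseteq\Lambda$. A resolution of $N$ by finite free $\Lambda[\mathbf t]$-modules stays exact after applying $-\otimes_\Lambda C$. So $N\otimes_\Lambda C$ is pseudo-coherent. It is $C$-flat, so it embeds in $N\otimes_\Lambda K=IK[\mathbf t]$, and its image is $IC[\mathbf t]$. Take $S$ to be a finite generating set of $\Lambda$.

*Condition (iii).* Put $P=C[\mathbf t]$, and let $\mathfrak a\subseteq C$ be the ideal of Lemma 2.2. The key point is that $C[u]$ supplies one polynomial variable over $C/\mathfrak a$:
$$P/\mathfrak aP\cong(C[u]/\mathfrak aC[u])[t_1,\dots,t_{n-1}].$$
This ring is coherent by (4.1), since $\mathfrak a$ is finitely generated.

*Claim.* Every finitely presented $P$-module supported on $V(\mathfrak aP)$ is pseudo-coherent.

Such a module is killed by some $\mathfrak a^e$. The ring $P/\mathfrak a^eP$ has a finite filtration with quotients $(\mathfrak a^i/\mathfrak a^{i+1})\otimes_CP$. These are finitely presented over the coherent ring $P/\mathfrak aP$, so they are coherent $P$-modules. Hence $P/\mathfrak a^eP$ is a coherent ring. It is pseudo-coherent over $P$ by flat base change from $C$. The claim follows from (P3) and (P2).

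Now put $M=IP$ and $M_\pm=IC_\pm[\mathbf t]$. Since $C_+[u^{-1}]=C[u,u^{-1}]^\nu=C_-[u]$, Lemma 4.2 applies and $\Gamma$ is pseudo-coherent. We have $M\subseteq H^0(\Gamma)$.

Let $\mathfrak q\not\supseteq\mathfrak a$ be a prime of $C$. By symmetry assume $u\in C_\mathfrak q$. Then $(M_+)_\mathfrak q=M_\mathfrak q$ and $(M_-)_\mathfrak q=(M_0)_\mathfrak q$. So $H^1(\Gamma)$ and $H^0(\Gamma)/M$ are supported on $V(\mathfrak aP)$.

By (P1), $H^1(\Gamma)$ is finitely presented, so it is pseudo-coherent by the claim. Hence $H^0(\Gamma)$ is pseudo-coherent. Then $H^0(\Gamma)/M$ is finitely presented, so it too is pseudo-coherent by the claim. Therefore $M$ is pseudo-coherent. ∎

## 5. Proof of Theorem A

Let $A\subseteq B=A[b_1,\dots,b_n]$ be domains with fraction fields $K\subseteq L$. We work in an algebraic closure of $L$, in which $\bar K$ denotes the algebraic closure of $K$. The variables $\mathbf t$ act through $\mathbf b=(b_1,\dots,b_n)$.

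The next lemma is a form of the reduced fibre theorem [BLR]. We deduce it from the valuation case, following Temkin's method [Te, §3.5].

**Lemma 5.1.** *There are a finite extension $K'/K$ and finite sets $S_1,\dots,S_m\subseteq K'$ such that:*

1. *every valuation ring of $K'$ containing $A$ contains some $S_j$;*
2. *if $C'$ is a normal domain with fraction field $K'$ containing some $S_j$, then $C'[\mathbf b]^\nu$ is a finitely presented $C'[\mathbf t]$-module.*

*Proof.* Let $V\supseteq A$ be a valuation ring of $\bar K$. By (V2) and (V1), $N_V=V[\mathbf b]^\nu$ is $V$-flat and is a finitely presented $V[\mathbf t]$-module.

Its fibres over $V$ are reduced. Indeed, if $f^r\in\mathfrak pN_V$ for a prime $\mathfrak p$ of $V$, then $f^r\in a^rN_V$ for some $a\in\mathfrak p$, and normality gives $f\in aN_V$. The residue fields of $V$ are algebraically closed, so the fibres are geometrically reduced.

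By Noetherian approximation [EGA, §8, 9.7.7, 11.2.6], we can write $N_V=N\otimes_\Lambda V$. Here $\Lambda\subseteq V$ is finitely generated over $\mathbf Z$, and $N$ is a finite $\Lambda[\mathbf t]$-algebra that is $\Lambda$-flat with geometrically reduced fibres.

Let $C'$ be a normal domain with $\Lambda\subseteq C'\subseteq\bar K$. By flatness, $N'=N\otimes_\Lambda C'$ is a subring of the normal domain $N\otimes_\Lambda\bar K\subseteq\bar K(\mathbf b)$. We claim that $N'$ is normal.

Since $C'$ is a filtered union of normal rings finitely generated over $\Lambda$, we may assume $C'$ is Noetherian. The generic fibre of $N'$ is normal by faithfully flat descent from $\bar K$. Let $\mathfrak Q$ be a prime of $N'$ with $\operatorname{depth}N'_\mathfrak Q\le1$, lying over a prime $\mathfrak q\ne0$ of $C'$. By the depth formula for flat maps, $C'_\mathfrak q$ has depth one and the local ring of the fibre has depth zero. So the first is a discrete valuation ring and the second, being reduced, is a field. Thus $N'_\mathfrak Q$ is regular, and Serre's criterion proves the claim.

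By quasi-compactness, choose finitely many such pairs $(\Lambda_j,N_j)$ so that every $V$ contains some $\Lambda_j$. Let $S_j$ generate $\Lambda_j$. Choose $K'$ with $\Lambda_j\subseteq K'$ and $N_j\subseteq K'(\mathbf b)$ for all $j$. Then (1) holds because valuations extend to $\bar K$. In the situation of (2), $N_j\otimes_{\Lambda_j}C'$ is a normal finite overring of $C'[\mathbf b]$. It therefore equals $C'[\mathbf b]^\nu$, which proves (2). ∎

**Proposition 5.2.** *Suppose $A$ is normal and all its finitely generated overrings are coherent and N-2. Then $B$ is N-1, finitely presented over $A$, and stably coherent.*

*Proof.* By Theorem C, every member of $\mathscr O(A)$ is stably coherent. Take $K'$ and $S_j$ as in Lemma 5.1, and put $L'=K'(\mathbf b)$. For $C\in\mathscr O(A)$, let $N(C)$ be the integral closure of $C[\mathbf b]$ in $L'$. Let $\mathcal P(C)$ say that $N(C)$ is a finitely presented $C[\mathbf t]$-module. We check the conditions of Lemma 4.1. Condition (ii) holds because integral closure commutes with localization.

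*Condition (i).* Let $V$ be a valuation overring of $A$. The localizations of $V'=V_{K'}$ at its maximal ideals are valuation rings, so each contains some $S_j$. Hence there are finitely many $f_i,g_i\in V'$, with $f_i\ne0$, and indices $j(i)$ such that
$$\sum f_ig_i=1,\qquad f_iS_{j(i)}\subseteq V'.$$
Let $S\subseteq V$ consist of the coefficients of monic equations for the $f_i$, the $g_i$, and the elements of the sets $f_iS_{j(i)}$.

Suppose $C\supseteq S$, and put $C'=C_{K'}$. The $f_i$ generate the unit ideal of $C'$, and $S_{j(i)}\subseteq C'[1/f_i]$. By Lemma 5.1, $N(C)=C'[\mathbf b]^\nu$ is finitely presented over $C'[\mathbf t]$. Since $C$ is N-2 and coherent, $C'$ is a finitely presented $C$-module. So $\mathcal P(C)$ holds.

*Condition (iii).* The modules $M_\pm=N(C_\pm)$ are pseudo-coherent by (P3). Both localize to the integral closure of $C[u,u^{-1},\mathbf b]$ in $L'$. By Lemma 4.2 and (P3), $M_+\cap M_-$ is finitely presented over $C[\mathbf t]$. Every valuation ring of $L'$ contains $u$ or $u^{-1}$, so $M_+\cap M_-=N(C)$.

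Thus $N(A)$ is finitely presented over the coherent ring $A[\mathbf t]$. So is its cyclic submodule $B$. Hence $B$ is a finitely presented $A$-algebra and is stably coherent.

Finally, $B^\nu=N(A)\cap L$. So $N(A)/B^\nu\subseteq L'/L$ is a finite torsion-free $B$-module, hence finitely presented. The kernel $B^\nu$ of $N(A)\to N(A)/B^\nu$ is therefore finite. ∎

**Proof of Theorem A.** The implication (a) ⇒ (b) is trivial.

(b) ⇒ (c). By (b), $A=(R/\mathfrak p)^\nu$ is finite over $R/\mathfrak p$. Let $C=A[u_1,\dots,u_r]$ be an overring of $A$. Applying (b) to the finite extension domains of $C$ and of $C[t]$ shows that both rings are N-2. It remains to show that $C$ is coherent.

Put $A_i=A[u_1,\dots,u_i]^\nu$, a finitely generated overring of $A$. By Theorem B, $A_i[t]$ is coherent, and hence so is $A_i$. By Lemma 2.2, $A_i[u_{i+1}]$ is a quotient of $A_i[t]$ by a finitely generated ideal. It is therefore coherent and finitely presented over $A_i$. By (P3), $A_{i+1}$ is a finitely presented module over it.

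It follows that $C^\nu=A_r$ is a finitely presented algebra over $A$, hence over the finitely generated $A$-algebra $C$. Being finite, it is a finitely presented $C$-module [St, Tags 00F4, 0564]. By Lemma 2.1, $C$ is coherent.

(c) ⇒ (a). Let $B$ be a domain finitely generated over $R$, and let $\mathfrak p=\ker(R\to B)$. The overring $B\cdot(R/\mathfrak p)^\nu$ of $B$ is finite over $B$, and it is N-1 by Proposition 5.2. So $B$ is N-1.

The last assertion of the theorem also follows from Proposition 5.2. ∎

## 6. Proof of Corollary D

**Part (1).** Necessity is clear, and the case $M=0$ is trivial. Assume that $M\ne0$, that $R$ is N-2, and that $A$ is universally Japanese.

*The case $A=k$.* Here $R=D$. For a prime $\mathfrak q$ and a finite extension $L'$ of $\operatorname{Frac}(D/\mathfrak q)$, the ring $(D/\mathfrak q)_{L'}$ is a quotient of some $D_L$ [L1, proof of Lemma 28]. So $D/\mathfrak q$ is N-2. Any overring $D'$ of $D/\mathfrak q$ is Prüfer, hence coherent. It is N-2 because $D'\cdot(D/\mathfrak q)_{L'}$ is an overring of a Prüfer domain, hence normal. Thus (c) holds.

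*The case $A\ne k$.* Consider the condition
$$D\text{ is N-2, and }D_L/MD_L\text{ is reduced for every finite }L/\operatorname{Frac}D. \tag{$*$}$$
Let $\tilde A$ be the integral closure of $A$ in $D_L/MD_L$. Elements of $MD_L$ satisfy monic equations with lower coefficients in $M$, so $R_L$ is the preimage of $\tilde A$ in $D_L$. Since $\tilde A$ spans $D_L/MD_L$ over $k$, we have $DR_L=D_L$.

As $R_L$ is finite over $R$, the ring $D_L$ is finite over $D$ and $\tilde A$ is finite over $A$. The nilradical of $D_L/MD_L$ is a $k$-subspace contained in $\tilde A$. It must vanish because $A\neq k$. So $(*)$ holds.

Conversely, $(*)$ and the N-2 property of $A$ imply that $D\times_kA$ is N-2. Indeed, choose finitely many $x_i\in R_L$ that generate $D_L$ over $D$ and whose images generate $\tilde A$ over $A$. Since $MD_L=\sum Mx_i$, they generate $R_L$ over $R$.

By the first case, $(*)$ passes to $(D/\mathfrak q,M/\mathfrak q)$ for $\mathfrak q\subsetneq M$. It also passes to $(D',MD')$ for every overring $D'$ with $MD'\ne D'$, because then $D'/MD'=k$ and $D'_{MD'}=D_M$.

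Each $R/\mathfrak p$ is a quotient of $A$, a quotient of $D$, or a ring $(D/\mathfrak q)\times_kA$ with $\mathfrak q\subsetneq M$. Since $A$ and $D$ are universally Japanese, it suffices to verify (c) for $\mathfrak p=0$ under the assumption $(*)$.

The ring $R^\nu=D\times_kA^\nu$ is finite over $R$. Let $C$ be a finitely generated overring of it, and put $D'=DC$. Then $MD'=MC\subseteq C$. If $MD'=D'$, then $C=D'$, which was treated above. Otherwise $C=D'\times_kA'$ for a finitely generated overring $A'$ of $A^\nu$.

By Theorem A, $A'$ is coherent and N-2. Hence $C$ is N-2. It is coherent by [GH, Theorem 4.7]: a pullback $T\times_kA'$ along a residue field $k=T/\mathfrak m=\operatorname{Frac}A'$ is coherent if $T$ and $A'$ are coherent domains and $T_\mathfrak m$ is a valuation ring.

**Part (2).** An absolutely integrally closed Prüfer domain is N-2, hence universally Japanese by (1).

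Suppose $A$ is absolutely integrally closed but not Prüfer. Choose a localization $(C,\mathfrak m,\kappa)$ of $A$ at a prime, and $u\neq 0$ with $u,u^{-1}\notin C$. By Lemma 2.2, $C[u]/\mathfrak mC[u]=\kappa[T]$. The ring $C[u]^\nu$ contains roots of $u$ of every order. So its residue field at a prime over $\mathfrak mC[u]$ has infinite degree over $\kappa(T)$. Thus $C[u]$, and hence $A[u]$, is not N-1.

For Noetherian $R$, the ring $R^+$ is Prüfer exactly when $R^\nu$ is. Since $R^\nu$ is a Krull domain, this happens exactly when $\dim R\le1$. ∎

## 7. Proof of Theorem E

Put $d=n+2$ and $A_0=\mathbf Q[x_1,\dots,x_d]_{(x_1,\dots,x_d)}$, with maximal ideal $\mathfrak m$.

Consider the normal domains that are finite extensions of some domain $A_0[b_1,\dots,b_n]\supseteq A_0$. Up to $A_0$-isomorphism there are countably many. List them as $C_1=A_0,C_2,\dots$. A prime of $C_i$ over $\mathfrak m$ has residue field of transcendence degree at most $n$ over $\mathbf Q$. By the dimension formula, its height is at least $d-n=2$.

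**Construction.** List the nonzero elements of $\mathfrak m$ as $e_1,e_2,\dots$. Define inductively
$$h_j=e_1\cdots e_j\,f_1\cdots f_{j-1},\qquad f_j=g_j^2+h_jr_j\in\mathfrak m^2,$$
where $g_j,r_j\in\mathfrak m$ are chosen so that:

> (†) For $i\le j$, the divisor of $f_j$ on $C_i$ is reduced and has no component in common with the divisor of $h_j$.

To achieve this, choose $g_j\in\mathfrak m$ outside the finitely many height one primes of $C_1,\dots,C_j$ that contain $h_j$. None of these primes contains $\mathfrak m$, so prime avoidance applies. None of them then contains $f_j$.

Take $r_j=\sum\lambda_sx_s$ with $\lambda\in\mathbf Q^d$ general. On the regular locus $U$ of $\operatorname{Spec}C_i[1/h_j]$, the $x_s$ have no common zero. So the hypersurface $g_j^2+h_j\sum\lambda_sx_s=0$ in $U\times\mathbf A^d$ is smooth over $U$. All these schemes are essentially of finite type over $\mathbf Q$, so by generic smoothness the general fibre over $\mathbf A^d$ is regular. As $U$ contains all height one primes of $C_i[1/h_j]$, this gives (†).

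Set
$$A=A_0[z_1,z_2,\dots]/(z_j^2-f_j:j\ge1).$$

We use the following consequence of Serre's criterion. Let $C\supseteq\mathbf Q$ be a Noetherian normal domain, and suppose elements $f_j\in C$ have reduced divisors with pairwise no common components. Then $C[Z_j]_j/(Z_j^2-f_j)_j$ is normal. For finitely many $j$, this ring is finite free over $C$, hence $(S_2)$. It is $(R_1)$ because at each height one prime of $C$ at most one $f_j$ is a nonunit, and that one is a uniformizer. The general case follows by taking a union.

In particular $A$ is normal. It is local, hence a domain. Each $A[\mathbf t]$ is a union of Noetherian rings along flat maps, so $A$ is stably coherent.

**Domains with $n$ generators are N-2.** Let $B$ be a domain generated over $A$ by $b_1,\dots,b_n$. If $A_0\to B$ is not injective, then $h_j=0$ in $B$ for large $j$, so $z_j=\pm g_j$ in $B$. Then $B$ is essentially of finite type over $\mathbf Q$, hence N-2.

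Otherwise, let $L/\operatorname{Frac}B$ be finite. Write $L=L_0(z_1,z_2,\dots)$ with $L_0$ finite over $\operatorname{Frac}A_0[\mathbf b]$. The integral closure of $A_0[\mathbf b]$ in $L_0$ is some $C_i$. Let $C$ be its integral closure in $L_0(z_1,\dots,z_{i-1})$. Then $C$ is finite over $C_i$, and is étale over it where $f_1\cdots f_{i-1}$ is invertible.

By (†), the $f_j$ with $j\ge i$ have reduced divisors on $C$ with pairwise no common components. So $C[Z_j:j\ge i]/(Z_j^2-f_j)$ is normal. Its image $C\cdot B\subseteq L$ is its quotient by a minimal prime, hence a normal domain. This image is finite over $B$ and has fraction field $L$. Thus $B$ is N-2.

**$A$ is not universally Japanese.** Let $O$ be the discrete valuation ring of the $\mathfrak m$-adic order on $A_0$. Then $O[z_1,z_2,\dots]$ is a localization of $A[x_2/x_1,\dots,x_d/x_1]$.

Suppose its normalization is finite. Then, for some $j$, the normalization equals $O'[z_l:l>j]$, where $O'$ is the integral closure of $O$ in $\operatorname{Frac}(A_0)(z_1,\dots,z_j)$. This ring is free over $O'$ on the squarefree monomials in the $z_l$ with $l>j$. It does not contain $z_{j+1}/x_1$, because $1/x_1\notin O'$. But $z_{j+1}/x_1$ is integral over $O$, since $f_{j+1}\in\mathfrak m^2$. This is a contradiction, so $A[x_2/x_1,\dots,x_d/x_1]$ is not N-1. ∎
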